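\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\hol}{\operatorname{Hol}}
\newcommand{\hg}{\mathcal H_g}
\newcommand{\Dpa}{\mathcal D^p_\alpha}
\newcommand{\Lam}[1]{\Lambda\left(#1,\frac1{#1}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boundedness of generalized Hilbert operators]
{A short proof of the boundedness theorems for generalized Hilbert operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic function $g$ in the unit disc induces the operator
\[
\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt.
\]
Galanopoulos, Girela, Pel\'aez and Siskakis proved that $\hg$ is bounded on $H^p$, $1<p\le2$, exactly when $g$ lies in the mean Lipschitz space $\Lambda(p,1/p)$. They obtained related results for $p>2$ and for Bergman and Dirichlet type spaces. We give a short proof of all these theorems, with no dyadic decompositions and no multiplier theorems. Necessity follows from one integration by parts, and sufficiency from a weighted Hilbert inequality on $(0,1)$.
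\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Hilbert operators}
Let $\hol(\D)$ be the space of analytic functions in the unit disc $\D$, and let $\T=\partial\D$. Applying the Hilbert matrix $\left(\frac1{n+k+1}\right)_{n,k\ge0}$ to the Taylor coefficients of $f$ produces the function $\int_0^1f(t)(1-tz)^{-1}dt$. This operator is bounded on the Hardy space $H^p$ for $1<p<\infty$ \cite{DiS} and on the Bergman space $A^p$ for $2<p<\infty$ \cite{Di}. It is the case $g(z)=\log\frac1{1-z}$ of the operators
\begin{equation}\label{def}
\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt,\qquad g\in\hol(\D),
\end{equation}
introduced by Galanopoulos, Girela, Pel\'aez and Siskakis \cite{GGPS}. Whenever $f$ is integrable on $(0,1)$, the function $\hg(f)$ is analytic in $\D$ and may be differentiated under the integral sign.

The purpose of this note is to give a short proof of the main results of \cite{GGPS}, which describe when $\hg$ is bounded. They are recalled in Section~\ref{main}.

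\subsection{Spaces of analytic functions}
Let $m$ and $A$ be the normalized length and area measures on $\T$ and $\D$. For $f\in\hol(\D)$, $0\le r<1$ and $1\le p\le\infty$, let $M_p(r,f)$ be the norm of $\zeta\mapsto f(r\zeta)$ in $L^p(\T,m)$. It is a nondecreasing function of $r$.

\subsubsection{Hardy, Bergman and Dirichlet type spaces}
For $1\le p<\infty$ and $\alpha>-1$, the spaces $H^p$, $A^p_\alpha$ and $\Dpa$ are defined by the finiteness of
\begin{gather*}
\|f\|_{H^p}=\sup_{r<1}M_p(r,f),\qquad
\|f\|^p_{A^p_\alpha}=\int_0^1M_p^p(r,f)(1-r)^\alpha\,dr,\\
\|f\|^p_{\Dpa}=|f(0)|^p+\|f'\|^p_{A^p_\alpha}.
\end{gather*}
Since the means are nondecreasing, the last two norms are equivalent to the usual ones given by area integrals.

\subsubsection{Mean Lipschitz spaces}
For $1\le p<\infty$ and $0<\beta\le1$, a function $g\in H^p$ lies in $\Lambda(p,\beta)$ if $\|g(e^{ih}\cdot)-g\|_{H^p}=O(|h|^\beta)$. By a theorem of Hardy and Littlewood \cite[Chapter~5]{D}, a function $g\in\hol(\D)$ lies in $\Lambda(p,\beta)$ if and only if
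\begin{equation}\label{lip}
M_p(r,g')\le C(1-r)^{\beta-1},\qquad 0\le r<1.
\end{equation}
We use only this description.

\section{Main results}\label{main}

The following are Theorems 1--4 of \cite{GGPS}. In all of them $g\in\hol(\D)$.

\begin{theorem}\label{T1}
Let $1<p\le2$. The operator $\hg$ is bounded on $H^p$ if and only if $g\in\Lam p$.
\end{theorem}

\begin{theorem}\label{T2}
Let $2<p<\infty$.
\par (i) Boundedness of $\hg$ on $H^p$ implies $g\in\Lam p$.
\par (ii) If $1<q<p$ and $g\in\Lam q$, then $\hg$ is bounded on $H^p$.
\end{theorem}

The converse of (i) was conjectured in \cite{GGPS} and disproved by Guo and Tang \cite{GT}. See \cite{NPW} for a stronger counterexample, and \cite{Ma} for a criterion of a different kind when $p>2$.

\begin{theorem}\label{T3}
Let $1<p<\infty$ and $-1<\alpha<p-2$. The operator $\hg$ is bounded on $A^p_\alpha$ if and only if $g\in\Lam p$.
\end{theorem}

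\begin{theorem}\label{T4}
Let $1<p<\infty$ and $p-2<\alpha\le p-1$. The operator $\hg$ is bounded on $\Dpa$ if and only if $g\in\Lam p$.
\end{theorem}

The Taylor coefficients of $\hg(f)$ are those of $g'$ times the moments $\int_0^1t^kf(t)\,dt$. The proofs in \cite{GGPS} treat these moments, and their reciprocals, as multipliers on dyadic blocks. They need smooth partial sums, the M.~Riesz projection theorem, dyadic descriptions of the spaces, results on series with monotone coefficients, and a study by duality of a sublinear Hilbert operator.

Later work has extended the theorems to other weights \cite{PR} and to pairs of Hardy spaces \cite{GG}. Guo and Tang \cite{GT} approach Theorem~\ref{T1} through the multipliers of the range of the Hilbert matrix. Ma \cite[Section~3]{Ma} gives a brief dyadic reduction on $H^p$, $1<p<\infty$, both directions of which rest on the Marcinkiewicz multiplier theorem. When the target is $H^2$, Parseval's identity can replace the multiplier theorems \cite{NPW}.

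Our main point is that there is no need to divide by the moments. With
\[
k_a(z)=\frac1{1-az},\qquad 0\le a<1,
\]
the symbol is recovered from two values of the operator by the exact formula
\begin{equation}\label{key}
\frac{g'(z)}{1-a}=z\,\hg(k_a)'(z)+\hg(k_a^2)(z).
\end{equation}
Cauchy's estimate on the circle $|z|=a$ then gives all the necessary conditions. For sufficiency we estimate the integral \eqref{def} directly and arrive, in each case, at the same inequality of Hilbert type. Beyond elementary estimates of integral means, we use two classical results, Theorems~\ref{FR} and~\ref{LP} below. Both are also used in \cite{GGPS}, and the second is needed only for sufficiency in Theorem~\ref{T1}.

The closest argument we know is that of Norrbo, Pel\'aez and Wu \cite[Section~2]{NPW} for the domain $H^1$, where the condition is $g'\in H^q$. They recover $2g'$ as the limit of $(1-a^2)\hg(k_a^2)$ as $a\to1$. They get the upper bound from the inequalities of Minkowski and Fej\'er--Riesz, and point to Blasco \cite[Proposition~3.1]{B} for a more general one. Accordingly, we claim no novelty for applying Minkowski's inequality to \eqref{def}. We have not found \eqref{key} in the literature, although we know \cite{B} and \cite{GT} only through the accounts in \cite{NPW} and \cite{Ma}.

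Section~\ref{prelim} collects classical facts, and Section~\ref{nec} proves the necessary conditions. Section~\ref{radius} contains the inequality of Hilbert type, which is applied in Section~\ref{suf} to prove the sufficient conditions.

We write $U\lesssim V$ if $U\le CV$, where $C$ may depend on the exponents and on $g$, but not on the other functions or variables. From now on $1<p<\infty$, and $X$ is one of the spaces in Theorems~\ref{T1}--\ref{T4}. We attach to it the number $\sigma\in(0,1)$ given by
\[
\sigma=\frac1p\ \text{ for }H^p,\qquad
\sigma=\frac{\alpha+2}p\ \text{ for }A^p_\alpha,\qquad
\sigma=\frac{\alpha+2}p-1\ \text{ for }\Dpa .
\]

\section{Preliminary results}\label{prelim}

We shall often use that
\begin{equation}\label{max}
\max\{1-r,1-t\}\le1-rt\le2\max\{1-r,1-t\},\qquad 0\le r,t\le1.
\end{equation}
For $F\in\hol(\D)$ we have the standard estimates
\begin{align}
M_p(r,F')&\le\frac2{1-r}\,M_p\Big(\frac{1+r}2,F\Big),\label{cauchy}\\
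M_\infty(r,F)&\le\Big(\frac4{1-r}\Big)^{1/p}M_p\Big(\frac{1+r}2,F\Big).\label{sup}
\end{align}
The first comes from Cauchy's formula for $w\mapsto F(w\zeta)$ on the circle $|w-r|=\frac{1-r}2$ and Minkowski's inequality. The second comes from majorizing $|F|^p$ by its Poisson integral. By \eqref{lip}, \eqref{cauchy} and the inequality $M_p(r,g')\le|g'(0)|+\int_0^rM_p(s,g'')\,ds$,
\begin{equation}\label{lip2}
g\in\Lam p\iff M_p(r,g'')\lesssim(1-r)^{\frac1p-2}.
\end{equation}
We also recall \cite[Lemma, p.~65]{D} that, for $j=1,2,3$,
\begin{equation}\label{kernel}
M_p(r,k_a^j)\lesssim(1-ar)^{\frac1p-j},\qquad 0\le a,r<1.
\end{equation}

The next two results are the Fej\'er--Riesz inequality \cite[Theorem~3.13]{D} and the Littlewood--Paley inequality \cite{LP,F}.

\begin{other}\label{FR}
If $f\in H^p$, then $\int_0^1|f(t)|^p\,dt\le\pi\|f\|_{H^p}^p$.
\end{other}

\begin{other}\label{LP}
If $1<p\le2$, then $\|F\|_{H^p}\lesssim\|F\|_{\mathcal D^p_{p-1}}$ for all $F\in\hol(\D)$.
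\end{other}

\begin{remark}
Theorem~\ref{LP} does not depend on dyadic theory either. For completeness, here is a version of the usual proof by interpolation. Let $d\mu=(1-|z|^2)^{-1}dA$ and
\[
T\psi(\zeta)=\int_\D\frac{\psi(z)}{(1-\bar z\zeta)^2}\,dA(z),\qquad\zeta\in\T.
\]
By Fubini's theorem $T:L^1(\mu)\to L^1(\T)$ is a contraction. The Fourier coefficients of $T\psi$ vanish for $n<0$. For $n\ge0$ they are the inner products in $L^2(\mu)$ of $\psi$ with the functions $(n+1)(1-|z|^2)z^n$, which are orthogonal and have norm at most $1$. By Bessel's inequality and the Riesz--Thorin theorem, $T:L^p(\mu)\to L^p(\T)$ is a contraction for $1\le p\le2$. If $F$ is analytic on $\overline\D$ and $\psi(z)=F'(z)\log|z|^{-2}$, then $\zeta\,T\psi(\zeta)=F(\zeta)-F(0)$ and $\|\psi\|_{L^p(\mu)}\lesssim\|F'\|_{A^p_{p-1}}$. The general case follows by dilation.
\end{remark}

\section{Necessary conditions}\label{nec}

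\begin{lemma}\label{parts}
If $g\in\hol(\D)$ and $f$ is analytic on $\overline\D$, then
\[
f(1)g'(z)=z\,\hg(f)'(z)+\hg\big((zf)'\big)(z),\qquad z\in\D.
\]
In particular, \eqref{key} holds.
\end{lemma}

\begin{proof}
Integrate over $0\le t\le1$ the identity
\[
\frac d{dt}\big[tf(t)g'(tz)\big]=z\,tf(t)g''(tz)+(tf(t))'g'(tz).
\]
For \eqref{key}, note that $k_a(1)=\frac1{1-a}$ and $(zk_a)'=k_a^2$.
\end{proof}

On monomials the lemma reads $\frac k{n+k+1}+\frac{n+1}{n+k+1}=1$. This is the familiar displacement equation of a Cauchy matrix; see \cite{HR}.

\begin{proof}[Proof of necessity in Theorem~\ref{T1} and of Theorem~\ref{T2}\,(i)]
Let $\hg$ be bounded on $H^p$. Take $L^p$ means of \eqref{key} on $|z|=a$. By \eqref{cauchy}, the bound $(1-a)|k_a|\le1$ and \eqref{kernel},
\begin{equation}\label{hardynec}
\begin{split}
M_p(a,g')&\le2\|\hg(k_a)\|_{H^p}+(1-a)\|\hg(k_a^2)\|_{H^p}\\
&\le3\|\hg\|\,\|k_a\|_{H^p}\lesssim(1-a)^{\frac1p-1}.
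\end{split}
\end{equation}
This holds for all $0\le a<1$, so $g\in\Lam p$.
\end{proof}

The other spaces are handled in the same way, with one more derivative.

\begin{proof}[Proof of necessity in Theorems~\ref{T3} and~\ref{T4}]
Let $\hg$ be bounded on $X=A^p_\alpha$ or $X=\Dpa$. Since the means are nondecreasing, $M_p^p(r,h)(1-r)^{\alpha+1}\lesssim\|h\|^p_{A^p_\alpha}$. Given $F\in X$, take $h=F$ in the first case and $h=F'$ in the second. Together with \eqref{cauchy}, this gives
\begin{equation}\label{growth}
M_p(r,F^{(j)})\lesssim(1-r)^{\frac1p-\sigma-j}\|F\|_X,\qquad j=1,2.
\end{equation}
Next, if $j\in\{1,2,3\}$ and $-1<\alpha<jp-2$, then \eqref{kernel} and \eqref{max} give
\[
\|k_a^j\|^p_{A^p_\alpha}\lesssim\int_0^\infty x^\alpha\max\{x,1-a\}^{1-jp}\,dx=C(1-a)^{\alpha+2-jp}.
\]
As $k_a(0)=1$ and $(k_a^j)'=ja\,k_a^{j+1}$, in both cases we obtain
\begin{equation}\label{test}
\|k_a^j\|_X\lesssim(1-a)^{\sigma-j},\qquad j=1,2.
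\end{equation}
Now differentiate \eqref{key}:
\[
g''=(1-a)\big[z\,\hg(k_a)''+\hg(k_a)'+\hg(k_a^2)'\big].
\]
By \eqref{growth} and \eqref{test}, each term in the bracket has $L^p$ mean $\lesssim(1-a)^{\frac1p-3}$ on $|z|=a$. Hence $M_p(a,g'')\lesssim(1-a)^{\frac1p-2}$, and \eqref{lip2} applies.
\end{proof}

\begin{remark}
Estimate \eqref{cauchy} is valid for every exponent $q\ge1$. So the two lines of \eqref{hardynec} also show that boundedness of $\hg:H^p\to H^q$ implies $g\in\Lambda(q,\frac1p)$, whenever $1<p<\infty$ and $1\le q<\infty$. For $p<q$ this is \cite[Theorem~2\,(ii)]{GG}.
\end{remark}

\section{Hilbert's inequality on the radius}\label{radius}

The next lemma is a case of the classical inequality for homogeneous kernels \cite[Theorem~319]{HLP}. We include its standard proof.

\begin{lemma}\label{hilbert}
Let $\lambda>0$ and $-1<\gamma<\lambda p-1$. For every measurable $\varphi\ge0$,
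\[
\int_0^1\left(\int_0^1\frac{\varphi(t)\,dt}{(1-rt)^\lambda}\right)^p(1-r)^\gamma\,dr
\lesssim\int_0^1\varphi(t)^p(1-t)^{\gamma+p-\lambda p}\,dt.
\]
\end{lemma}

\begin{proof}
Put $c=\frac{\gamma+1}p$, so that $0<c<\lambda$. Let $\psi(u)=u^{c+1-\lambda}\varphi(1-u)$ for $0<u<1$, and $\psi(u)=0$ for $u\ge1$. By \eqref{max} and the substitutions $1-r=x$, $1-t=xs$,
\[
(1-r)^c\int_0^1\frac{\varphi(t)\,dt}{(1-rt)^\lambda}
\le\int_0^\infty\psi(xs)\min\{s^{\lambda-c},s^{-c}\}\,\frac{ds}s .
\]
By Minkowski's inequality, the norm of the right side in $L^p((0,\infty),dx/x)$ is at most $\frac1{\lambda-c}+\frac1c$ times that of $\psi$. Taking $p$th powers gives the lemma.
\end{proof}

We also need the analogues of Theorem~\ref{FR} for the other two families of spaces. They are contained in \cite[Lemmas~3 and~4]{GGPS}, and the proof below follows the same lines.

\begin{lemma}\label{trace}
For every $f\in X$,
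\[
\int_0^1|f(t)|^p(1-t)^{p\sigma-1}\,dt\lesssim\|f\|_X^p .
\]
\end{lemma}

\begin{proof}
For $H^p$ this is Theorem~\ref{FR}. Applied to $f(sz)$, that theorem gives $\int_0^s|f(t)|^pdt\le\pi M_p^p(s,f)$. Integrating against $(1-s)^\alpha ds$ we get, for every $\alpha>-1$,
\begin{equation}\label{bergtrace}
\int_0^1|f(t)|^p(1-t)^{\alpha+1}\,dt\lesssim\|f\|^p_{A^p_\alpha}.
\end{equation}
This settles the case of $A^p_\alpha$. For $\Dpa$, note that by \eqref{max}
\[
|f(r)|\le|f(0)|+\int_0^r|f'(t)|\,dt\le|f(0)|+2\int_0^1\frac{(1-t)|f'(t)|}{1-rt}\,dt .
\]
Lemma~\ref{hilbert}, with $\lambda=1$ and $\gamma=\alpha-p+1\in(-1,0]$, yields
\[
\int_0^1|f(r)|^p(1-r)^{\alpha-p+1}\,dr\lesssim|f(0)|^p+\int_0^1|f'(t)|^p(1-t)^{\alpha+1}\,dt.
\]
It remains to apply \eqref{bergtrace} to $f'$.
\end{proof}

Since $\sigma<1$, Lemma~\ref{trace} and H\"older's inequality show that every $f\in X$ is integrable on $(0,1)$. Thus $\hg$ is well defined on $X$.

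\section{Sufficient conditions}\label{suf}

\begin{proof}[Proof of sufficiency in Theorems~\ref{T1} and~\ref{T4}]
Let $g\in\Lam p$ and $p-2<\alpha\le p-1$, and let $f$ be integrable on $(0,1)$. By Minkowski's inequality and \eqref{lip2},
\[
M_p(r,\hg(f)')\le\int_0^1|f(t)|M_p(rt,g'')\,dt
\lesssim\int_0^1\frac{|f(t)|\,dt}{(1-rt)^{2-1/p}} .
\]
Since $-1<\alpha<2p-2$, Lemma~\ref{hilbert} applies with $\lambda=2-\frac1p$ and $\gamma=\alpha$. Also $|\hg(f)(0)|^p\le|g'(0)|^p\int_0^1|f(t)|^pdt$, and $\alpha-p+1\le0$. Therefore
\begin{equation}\label{core}
\|\hg(f)\|^p_{\Dpa}\lesssim\int_0^1|f(t)|^p(1-t)^{\alpha-p+1}\,dt .
\end{equation}
By Lemma~\ref{trace}, $\hg$ is bounded on $\Dpa$. If $1<p\le2$, then Theorem~\ref{LP}, \eqref{core} with $\alpha=p-1$, and Theorem~\ref{FR} give
\[
\|\hg(f)\|^p_{H^p}\lesssim\|\hg(f)\|^p_{\mathcal D^p_{p-1}}
\lesssim\int_0^1|f(t)|^p\,dt\le\pi\|f\|^p_{H^p}.\qedhere
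\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T3}]
Let $g\in\Lam p$ and $f\in A^p_\alpha$. By Minkowski's inequality and \eqref{lip},
\[
M_p(r,\hg(f))\lesssim\int_0^1\frac{|f(t)|\,dt}{(1-rt)^{1-1/p}} .
\]
For $\lambda=1-\frac1p$ and $\gamma=\alpha$, the hypothesis of Lemma~\ref{hilbert} is precisely $-1<\alpha<p-2$. That lemma and \eqref{bergtrace} give
\[
\|\hg(f)\|^p_{A^p_\alpha}\lesssim\int_0^1|f(t)|^p(1-t)^{\alpha+1}\,dt\lesssim\|f\|^p_{A^p_\alpha}.\qedhere
\]
\end{proof}

In the last case we apply Lemma~\ref{hilbert} to a rearrangement, a device borrowed from the proof of the Marcinkiewicz interpolation theorem (see \cite{BS}).

\begin{proof}[Proof of Theorem~\ref{T2}\,(ii)]
Let $1<q<p$, $g\in\Lam q$ and $f\in H^p$. By \eqref{lip} and \eqref{sup}, both with exponent $q$,
\[
M_q(t,g')\lesssim(1-t)^{\frac1q-1},\qquad M_\infty(t,g')\lesssim(1-t)^{-1}.
\]
Fix $0<\rho<1$. Let $h(\zeta)=|\hg(f)(\rho\zeta)|$ for $\zeta\in\T$, and let $h^*$ be the nonincreasing rearrangement of $h$ on $(0,1)$. For $0<r<1$, the set $E=\{h\ge h^*(1-r)\}$ has $m(E)\ge1-r$. Averaging over $E$, and then using H\"older's inequality and \eqref{max}, we find
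\begin{align*}
h^*(1-r)&\le\int_0^1|f(t)|\left(\frac1{m(E)}\int_E|g'(t\rho\zeta)|\,dm(\zeta)\right)dt\\
&\le\int_0^1|f(t)|\min\left\{M_\infty(t,g'),\,\frac{M_q(t,g')}{(1-r)^{1/q}}\right\}dt\\
&\lesssim\int_0^1\frac{|f(t)|(1-t)^{\frac1q-1}}{(1-rt)^{1/q}}\,dt .
\end{align*}
For $\lambda=\frac1q$ and $\gamma=0$, the hypothesis of Lemma~\ref{hilbert} is precisely $q<p$. That lemma and Theorem~\ref{FR} give
\[
M_p^p(\rho,\hg(f))=\int_0^1h^*(1-r)^p\,dr\lesssim\int_0^1|f(t)|^p\,dt\le\pi\|f\|^p_{H^p}.
\]
The constants do not depend on $\rho$, so $\hg$ is bounded on $H^p$.
\end{proof}

\end{document}
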